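\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\vp{\varphi}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The $q$-Landau operators]{Dense point spectrum and the $q$-Landau
operators on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-Landau operators of Novikov and Dynnikov are difference
Schr\"odinger operators on the triangular lattice with exponential
coefficients. A commutation relation produces infinitely degenerate levels
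in $[0,1)$, but leaves the spectrum in $[1,\infty)$ undetermined. We find
the essential and the absolutely continuous spectrum for all values of the
parameters. Outside a translation invariant subfamily the operators are not
essentially self-adjoint, and no self-adjoint extension has absolutely
continuous spectrum. For almost all parameters the Friedrichs extension has
an orthonormal basis of eigenfunctions, with eigenvalues dense in
$[1,\infty)$. In a special case we give this basis explicitly and show that
other extensions have singular continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-Landau operators arose in the work of Novikov \cite{No} and Novikov
and Dynnikov \cite{ND} on discrete Laplace transformations, see also
\cite{DN}. They are the nearest neighbour operators $L=Q^+Q$ on the
equilateral triangular lattice $\Z^2$ given by
\begin{equation}\label{eq:Q}
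Q=1+c\,u^{n_1}v^{n_2}\,T_1+d\,(u^2/v)^{n_1}u^{n_2}\,T_2,
\qquad c,d,u,v>0,\quad u\neq1.
\end{equation}
Here $T_1$, $T_2$ are the unit shifts and $Q^+$ is the formal adjoint. It
suffices to consider $u>1$. As for a particle in a constant magnetic field,
$Q$ and $Q^+$ obey a commutation relation, and this relation singles out the
levels $1-u^{-2n}$, $n\geq0$. For certain ranges of $u$ and $v$ these are
shown in \cite{ND} to be infinitely degenerate eigenvalues in $\ell^2(\Z^2)$.

The levels accumulate at $1$, and the algebraic method does not reach beyond
this point. For the one-dimensional prototype $Q=1+cu^nT$, see \cite{SVZ},
Novikov and Taimanov \cite{NT} conjectured that the rest of the spectrum is
continuous and fills $[1,\infty)$. The question is listed as a problem in
\cite[\S3]{ND}, where the spectrum is expected to be of Lebesgue type, and it
is recalled in \cite{DS}. In one dimension it can be decided by the theory of
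Jacobi operators, and the spectrum turns out to be countable, cf.\ Ciccoli,
Koelink and Koornwinder \cite{CKK} and Lemma \ref{lem:osc} below. For the
two-dimensional operators the spectrum in $[1,\infty)$ has, to our knowledge,
remained unknown. In this paper we show that it does fill $[1,\infty)$ for
almost all parameters, but that it is then pure point. It is absolutely
continuous only for $v=u$. The idea is to expand in the eigenfunctions of an
auxiliary doubly infinite Jacobi operator on each line
$n_1+n_2=\text{const}$. For $v\ne u$ this turns $L$ into a direct sum of
one-dimensional operators, up to a trace-class perturbation of the resolvent.

Section \ref{sec:prelim} contains the normalizations and the one-dimensional
case. In Section \ref{sec:ess} we assume $v\neq u$. We compute the deficiency
indices, which never vanish, and we prove in Theorem \ref{thm:ess} that every
self-adjoint extension has empty absolutely continuous spectrum. Its
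essential spectrum contains $[1,\infty)$ if $\log v/\log u$ is irrational and
is countable otherwise. The levels $1-u^{-2n}$ are isolated and infinitely
degenerate without any restriction on the parameters. Section \ref{sec:pp}
contains the main result, Theorem \ref{thm:pp}: under a Diophantine
condition on $u$, $v$ and $d/c$, the Friedrichs extension has pure point
spectrum for almost every $c$. Stability of dense point spectrum under
compact perturbations has been studied by Thomas and Wayne \cite{TW} and
Howland \cite{Ho}. Our perturbation is neither small nor random, and we
exclude resonances by a subharmonic estimate for a determinant, a device
familiar from quasi-periodic localization, see e.g.\ \cite{Bo}. In Section
\ref{sec:special} we diagonalize $L$ explicitly for $v=u$ and for
$d/c\in(v/u)^\Z$, and we show that pure point spectrum does not persist for
all self-adjoint extensions.

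\section{The $q$-Landau operators and the $q$-oscillator}\label{sec:prelim}

We begin by reducing the range of the parameters, and we then diagonalize the
one-dimensional operator. The notation for $q$-shifted factorials and basic
hypergeometric series is that of \cite{GR}.

We consider $Q$, $Q^+$ and $L=L(c,d)$ on the space $\F\subset\ell^2(\Z^2)$ of
finitely supported functions, with $(T_1\psi)(n)=\psi(n_1+1,n_2)$ and
$(T_2\psi)(n)=\psi(n_1,n_2+1)$. Write $Q=1+cD$. The commutation relation of
\cite{ND}, see also \eqref{eq:DD}, is $DD^+=u^2D^+D$, or equivalently
\begin{equation}\label{eq:comm}
QQ^+-1=u^{-2}\bigl(L(u^2c,u^2d)-1\bigr).
\end{equation}
The reflection $n\mapsto-n$ carries $Q^+$ to the operator \eqref{eq:Q} with
parameters $(c/u,d/u,1/u,1/v)$. By \eqref{eq:comm}, both $Q^+Q$ and $QQ^+$
for any $u\neq1$ are therefore affine functions of an operator $L$ with
$u>1$, up to unitary equivalence. Put $p=v/u$. Interchanging $n_1$ and $n_2$
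replaces $(c,d,p)$ by $(d,c,1/p)$, and the translation $n_1\mapsto n_1+1$
replaces $(c,d)$ by $(cu,du/p)$. So we assume from now on that
\begin{equation}\label{eq:normal}
u>1,\qquad 0<p\leq1,\qquad\text{and}\quad d=cp^\ga,\ \ 0\leq\ga<1,
\quad\text{if } p<1.
\end{equation}

Let $\{e_m\}$ be the standard basis of $\ell^2(\Z)$. For $a>0$ put
$a_m=au^m$, let $b$ be the weighted shift $be_m=a_me_{m-1}$ on its maximal
domain, and let $s=b^*b$. The $q$-oscillator is the Jacobi operator
\[
h(a,\tau)=s+\tau(b+b^*),\qquad \Dom h(a,\tau)=\Dom s,\quad \tau\in\C.
\]
Since $b+b^*$ is $s$-bounded with relative bound $0$, it is self-adjoint for
real $\tau$. The shift $\Theta e_m=e_{m+1}$ satisfies $\Theta^*b\Theta=ub$,
so that $\Theta^*h(a,\tau)\Theta=h(ua,\tau)$. Operators of this kind have
been diagonalized in \cite{CKK}, see also \cite{GS}, and we claim no novelty
for the next lemma. Its essential feature for us is that the positive
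eigenvalues do not depend on $\tau$.

\begin{lemma}\label{lem:osc}
For $\tau>0$ the operator $h(a,\tau)$ has an orthogonal basis of
eigenvectors. The eigenvalues are simple, and they are $a^2u^{2l}$, $l\in\Z$,
and $-\tau^2u^{-2n}$, $n\geq0$. The eigenvector for the eigenvalue $x$ is
\begin{equation}\label{eq:psi}
\psi_m(x;a,\tau)=\Bigl(\frac{x}{a\tau}\Bigr)^m u^{-m(m+1)/2}\,
{}_1\vp_1\Bigl(-\frac{\tau^2}{x};0;u^{-2},\frac{a^2u^{2m-2}}{x}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We suppress $a$. Since $bb^*=u^2s$, we have
\[
(b+\tau)^*(b+\tau)=h(\tau)+\tau^2,\qquad
(b+\tau)(b+\tau)^*=\Theta^*h(\tau/u)\Theta+\tau^2.
\]
The first identity gives $h(\tau)\geq-\tau^2$, and the second then shows that
$(b+\tau)^*$ is injective. The kernel of $b+\tau$ is spanned by the sequence
$(-\tau/a)^mu^{-m(m+1)/2}$. By the polar decomposition, $h(\tau)$ is
unitarily equivalent to $(-\tau^2)\oplus h(\tau/u)$, and hence to
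\[
(-\tau^2)\oplus\dots\oplus(-\tau^2u^{2-2N})\oplus h(\tau u^{-N})
\]
for every $N$. The last summand is $\geq-\tau^2u^{-2N}$ and tends to $s$ in
the norm resolvent sense. This gives the non-zero spectrum with its
multiplicities. As the spectrum is countable, the eigenvectors are complete.

If $h(\tau)\psi=0$, then $y_m=u^{m/2}\psi_m$ satisfies
$y_{m+1}+y_{m-1}=-\tau^{-1}u^{-1/2}a_my_m$. For $m\leq0$ the transfer
matrices are summable perturbations of a rotation and have determinant $1$,
so their products and the inverses of these are bounded. Since $y_m\to0$ as
$m\to-\infty$, we get $\psi=0$.

Finally, let $x\neq0$ and substitute
$\psi_m=(x/a\tau)^mu^{-m(m+1)/2}F(a_m^2)$. The eigenvalue equation holds if
\[
xF(u^2y)+(y-x)F(y)+\tau^2x^{-1}yF(u^{-2}y)=0,
\]
and comparing coefficients shows that the series in \eqref{eq:psi} solves
this. The resulting solution is square summable at $-\infty$. The
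coefficients of $h(\tau)$ are bounded there, so this property determines it
up to a constant.
\end{proof}

\section{Essential and absolutely continuous spectrum}\label{sec:ess}

In this section and the next we assume $p<1$. We first discuss the
self-adjoint extensions of $L$. Then we find the polar decomposition of the
closure of $D$, and we use it to compare $L$ with a direct sum of
$q$-oscillators.

\subsection{Self-adjoint extensions}

Use the coordinates $m=n_1+n_2$, $k=n_2$, and let $\psi_m$ denote the
restriction of $\psi$ to the $m$-th line, as a function of $k$. Then
\begin{equation}\label{eq:D}
(D\psi)_m=u^mA_{\ga-m}\psi_{m+1},\qquad
(A_\nu\phi)(k)=p^k\bigl(\phi(k)+p^\nu\phi(k+1)\bigr).
\end{equation}
The formal adjoint of $A_\nu$ is
$(A_\nu^+\phi)(k)=p^k(\phi(k)+p^{\nu-1}\phi(k-1))$. Multiplying out gives
$A_\nu A_\nu^+=J_\nu$ and $A_\nu^+A_\nu=J_{\nu-1}$, where
\[
(J_\nu\phi)(k)=p^{2k}\bigl(p^{\nu+1}\phi(k+1)+(1+p^{2\nu})\phi(k)
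+p^{\nu-1}\phi(k-1)\bigr).
\]
Hence
\begin{equation}\label{eq:DD}
DD^+=u^2D^+D=\bigoplus_{m\in\Z}u^{2m}J_{\ga-m}\quad\text{on }\F.
\end{equation}
Let $\bar D$ be the closure of $D$ and put $S=\bar D^*\bar D$. By
\eqref{eq:DD} we have $\Dom\bar D\subset\Dom\bar D^*$ and
$\|\bar D^*\psi\|=u\|\bar D\psi\|$ on $\Dom\bar D$. It follows that
\begin{equation}\label{eq:relbound}
\|(\bar D+\bar D^*)(S+\be)^{-1}\|\leq\frac{1+u}{2\sqrt\be},\qquad\be>0.
\end{equation}
Thus
\[
H(\tau)=S+\tau(\bar D+\bar D^*),\qquad\Dom H(\tau)=\Dom S,
\]
is self-adjoint for real $\tau$. Note that $H(\tau)$ depends on $u$, $p$ and
$\ga$, but not on $c$.

\begin{prop}\label{prop:def}
The deficiency indices of $L$ are $(1,1)$ if $\ga=0$ and $(2,2)$ if
$0<\ga<1$. The Friedrichs extension of $L$ is $L_F=1+c^2H(1/c)$.
\end{prop}

\begin{proof}
On $\F$ the operator $D+D^+$ is $D^+D$-bounded with relative bound $0$. So
$L$ and $D^+D$ have the same deficiency indices, see \cite{BF}. The Jacobi
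operator $J_\nu$ is in the limit point case at $+\infty$, where its
coefficients are bounded. The solutions of $J_\nu\phi=0$ are spanned by
$(-p^{\nu-1})^k$ and $(-p^{-\nu-1})^k$, or by $(-p)^{-k}$ and $k(-p)^{-k}$ if
$\nu=0$. All of them are square summable at $-\infty$ if and only if
$|\nu|<1$. So $J_\nu$ has indices $(1,1)$ for $|\nu|<1$ and $(0,0)$
otherwise, see e.g.\ \cite[\S2.6]{Te}, and the first statement follows from
\eqref{eq:DD}.

The Friedrichs extension is $\bar Q^*\bar Q$ with $\bar Q=1+c\bar D$. It
extends the self-adjoint operator $1+c^2H(1/c)$, so the two coincide.
\end{proof}

\subsection{A basis of $q$-Bessel functions}

For $\nu>-1$ define $w_\nu(k)$ by
\begin{equation}\label{eq:W}
W_\nu(z)=\frac{(-p^{\nu+1}z;p^2)_\infty}{(-p^{\nu+1}/z;p^2)_\infty}
=\sum_{k\in\Z}w_\nu(k)z^k,\qquad |z|>p^{\nu+1},
\end{equation}
and put $w_\nu^j(k)=w_\nu(k-j)$. Since $|W_\nu|=1$ on the unit circle,
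$\{w^j_\nu\}_{j\in\Z}$ is an orthonormal basis of $\ell^2(\Z)$. Up to
elementary factors the $w_\nu(k)$ are values of the Hahn--Exton $q$-Bessel
function, and this basis is the $q$-Hankel transform of Koornwinder and
Swarttouw \cite{KS}. Quotients such as \eqref{eq:W} were used by Woronowicz
\cite{Wo} to study sums of $q$-commuting operators.

Let $\nu>0$. Comparing coefficients in
\[
(1+p^{\nu-1}/z)W_{\nu-1}(pz)=W_\nu(z),\qquad
(1+p^\nu z)W_\nu(pz)=W_{\nu-1}(z)
\]
for large $|z|$, we find
\begin{equation}\label{eq:ladder1}
A_\nu w^j_{\nu-1}=p^jw^j_\nu,\qquad A^+_\nu w^j_\nu=p^jw^j_{\nu-1},
\qquad\nu>0.
\end{equation}
Since $A_\nu\phi=p^\nu A^+_{1-\nu}\bigl(\phi(\,\cdot+1)\bigr)$, we also have
\begin{equation}\label{eq:ladder2}
A_\nu w^j_{1-\nu}=p^{\nu+j-1}w^{j-1}_{-\nu},\qquad\nu<1.
\end{equation}
Define an orthonormal basis $\{e_{m,j}\}$ of $\ell^2(\Z^2)$, with $e_{m,j}$
supported on the $m$-th line, and positive numbers $a_{m,j}$ by
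\begin{equation}\label{eq:basis}
\begin{aligned}
e_{m,j}&=w^j_{\ga-m},& a_{m,j}&=u^{m-1}p^{j},& m&\leq0,\\
e_{m,j}&=w^{j+m}_{m-\ga},\quad& a_{m,j}&=u^{m-1}p^{j+\ga},\quad& m&\geq1.
\end{aligned}
\end{equation}
We call the closed span of $\{e_{m,j}\}_{m\in\Z}$ the $j$-th row. The
function $W_{-\ga}/W_\ga=\sum_nU_nz^n$ is holomorphic near the unit circle
and has modulus $1$ on it. So $|U_n|\leq C\rho^{|n|}$ for some $\rho<1$, and
\[
Ve_{m,j}=e_{m-1,j}\quad(m\neq1),\qquad
Ve_{1,j}=\sum_{i\in\Z}U_{i-j}\,e_{0,i}
\]
defines a unitary operator. Observe that $Ve_{1,j}$ is the function
$w^j_{-\ga}$ on the line $m=0$. Let $M$ be the self-adjoint diagonal operator
$Me_{m,j}=a_{m,j}e_{m,j}$.

\begin{lemma}\label{lem:polar}
We have $\bar D=VM$ and $S=M^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:ladder1} for $m\leq0$ and \eqref{eq:ladder2} for $m\geq1$, the
difference expression \eqref{eq:D} maps $e_{m,j}$ to $a_{m,j}Ve_{m,j}$. It
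remains to compare the domains.

The outermost pole of $W_\mu$ is the simple pole $-p^{\mu+1}$, so
$w_\mu(k)=O(p^{(\mu+1)|k|})$ as $k\to-\infty$. All orders $\mu$ in
\eqref{eq:basis} are non-negative. Hence $p^k\phi(k)$ is bounded for
$\phi=e_{m,j}$. Let $\chi_N(k)=\min\{1,\max\{0,2-|k|/N\}\}$. Then
\[
\bigl(A_\nu(\chi_N\phi)-\chi_NA_\nu\phi\bigr)(k)
=p^{k+\nu}\bigl(\chi_N(k+1)-\chi_N(k)\bigr)\phi(k+1),
\]
which has norm $O(N^{-1/2})$. So $e_{m,j}\in\Dom\bar D$, and
$VM\subset\bar D$.

Conversely, \eqref{eq:W} converges for all large $z$, so $w_\mu(k-j)$ decays
faster than any exponential as $j\to-\infty$. This shows that
$\F\subset\Dom M$. As $VM$ is closed, we get $\bar D\subset VM$.
\end{proof}

\subsection{Comparison with a sum of oscillators}

For $\ga\neq0$ the operator $V$ couples all the rows, and $a_{m,j}$ is not a
geometric sequence in $m$. We therefore introduce
\[
a'_{m,j}=u^{m-1}p^{j}\quad(j<0),\qquad
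a'_{m,j}=u^{m-1}p^{j+\ga}\quad(j\geq0).
\]
The ratio $a'_{m,j}/a_{m,j}$ equals $1$ or $p^{\pm\ga}$, and it equals $1$
outside
\[
\Omega=\{(m,j): m\leq0,\ j\geq0\}\cup\{(m,j): m\geq1,\ j<0\}.
\]
The reason for this choice is that
\begin{equation}\label{eq:Omega}
\min\{a_{m,j},a_{m,j}^{-1}\}\leq Cu^{-|m|}p^{|j|},\qquad(m,j)\in\Omega.
\end{equation}
Let $D'e_{m,j}=a'_{m,j}e_{m-1,j}$ on the maximal domain, and put
$S'=D'^*D'$. Then $\Dom S'=\Dom S$, and
\begin{equation}\label{eq:Hprime}
H'(\tau)=S'+\tau(D'+D'^*)=\bigoplus_{j\in\Z}h(a'_{0,j},\tau)
\end{equation}
is a direct sum over the rows.

Fix $\tau_0>0$ and take $\be\geq4$ with $\sqrt\be\geq2(1+u)\tau_0$. The bound
\eqref{eq:relbound} also holds for $D'$, $S'$ and for $b$, $s$. By the
Neumann series, the operators
\[
G(\tau)=(H(\tau)+\be)^{-1},\qquad G'(\tau)=(H'(\tau)+\be)^{-1},
\]
as well as $(1+S)G(\tau)$ and $(1+S)G'(\tau)$, are holomorphic and uniformly
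bounded for $|\tau|<2\tau_0$. Let $X_N$ be the orthogonal projection on the
sum of the rows with $|j|\geq N$, and let $s_n$ denote singular values.

\begin{lemma}\label{lem:K}
The difference $K(\tau)=G(\tau)-G'(\tau)$ is a holomorphic trace-class valued
function for $|\tau|<2\tau_0$. There are $C,\de>0$, independent of $\tau$,
such that
\[
s_n(K(\tau))\leq Ce^{-\de\sqrt n},\qquad \|K(\tau)X_N\|\leq Ce^{-\de N}.
\]
\end{lemma}

\begin{proof}
The resolvent identity gives
\begin{gather*}
K(\tau)=\bigl((1+S)G(\bar\tau)\bigr)^*\,Y(\tau)\,\bigl((1+S)G'(\tau)\bigr),\\
Y(\tau)=(1+S)^{-1}\bigl(H'(\tau)-H(\tau)\bigr)(1+S)^{-1},
\end{gather*}
and $(1+S)G'(\tau)$ commutes with $X_N$. So it suffices to prove the
estimates for $Y(\tau)$, which is affine in $\tau$.

Consider its matrix in the basis \eqref{eq:basis}. The term $S'-S$
contributes only diagonal entries at points of $\Omega$. For $m\neq1$ the
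term $D'-\bar D$ contributes one entry to the column $(m,j)$, at the position
$(m-1,j)$, and only if $(m,j)\in\Omega$. All these entries are bounded by
$Ca_{m,j}/(1+a_{m,j}^2)$, hence by $Cu^{-|m|}p^{|j|}$ in view of
\eqref{eq:Omega}. In the column $(1,j)$ the entry at $(0,i)$ is bounded by
\[
C\rho^{|i-j|}\frac{a_{1,j}}{1+a_{1,j}^2}\leq C\rho^{|i-j|}p^{|j|}.
\]
The term $D'^*-\bar D^*$ gives the transposed entries. Thus the entry with
indices $(m,j)$, $(m',j')$ decays exponentially in $|m|+|j|+|m'|+|j'|$. This
gives the second estimate. Keeping only the columns with $|m|+|j|\leq N$
yields an approximation of rank $O(N^2)$ with exponentially small error, and
this gives the first.
\end{proof}

Put $\Gamma=\{u^{2m}p^{2j}: m,j\in\Z\}$.

\begin{thm}\label{thm:ess}
Let $p<1$, and let $\tilde L$ be any self-adjoint extension of $L$.

{\rm (i)} The absolutely continuous spectrum of $\tilde L$ is empty, and
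\[
\si_{\rm ess}(\tilde L)=\{1-u^{-2n}:n\geq0\}\cup
\bigl(1+\overline{c^2\Gamma\cup d^2\Gamma}\bigr).
\]

{\rm (ii)} If $\log p/\log u$ is irrational, the spectrum contains
$[1,\infty)$. If it is rational, the spectrum is countable and $\tilde L$ has
an orthonormal basis of eigenvectors.

{\rm (iii)} Each $1-u^{-2n}$ is an isolated eigenvalue of infinite
multiplicity.
\end{thm}

\begin{proof}
By Proposition \ref{prop:def} and Lemma \ref{lem:K} with $\tau_0=1/c$, the
resolvents of $\tilde L$ and $1+c^2H'(1/c)$ differ by a trace-class operator.
Two such operators have the same essential spectrum and unitarily equivalent
absolutely continuous parts, see \cite[Thms.~XIII.14 and XI.9]{RS}. By
\eqref{eq:Hprime} and Lemma \ref{lem:osc}, $1+c^2H'(1/c)$ has a basis of
eigenvectors. Every row contributes the eigenvalues $1-u^{-2n}$. In addition,
the $j$-th row contributes $1+c^2p^{2j}u^{2\Z}$ if $j<0$ and
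$1+d^2p^{2j}u^{2\Z}$ if $j\geq0$. In the irrational case these points are
dense in $[1,\infty)$. In the rational case $\Gamma$ is cyclic, and each of
them occurs in infinitely many rows. This proves (i) and (ii).

Since the deficiency indices are finite, (iii) holds for a given $n$ either
for all extensions or for none. By \eqref{eq:comm} we have
$\bar Q\bar Q^*=1+u^{-2}(\hat L-1)$ for a self-adjoint extension $\hat L$ of
$L(u^2c,u^2d)$. So $0\notin\si_{\rm ess}(\bar Q\bar Q^*)$ by (i). The
operators $\bar Q\bar Q^*$ and $L_F=\bar Q^*\bar Q$ are unitarily equivalent
on the orthocomplements of their kernels. Hence $0$ is not an accumulation
point of $\si(L_F)$. As it lies in the essential spectrum, it is an
eigenvalue of infinite multiplicity. This is (iii) for $n=0$. The same
equivalence turns (iii) for $\hat L$ and $n$ into (iii) for $L_F$ and $n+1$,
and the result follows by induction.
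\end{proof}

\section{Pure point spectrum}\label{sec:pp}

A trace-class perturbation may turn dense point spectrum into singular
continuous spectrum. In this section we show that this almost never happens
for the Friedrichs extension. Put $\omega=\log p/\log u$, and consider the
condition that for some $C,\kappa>0$
\begin{equation}\label{eq:dio}
\dist\bigl((n+\ep\ga)\omega,\Z\bigr)\geq C^{-1}|n|^{-\kappa},
\qquad n\in\Z\setminus\{0\},\quad\ep\in\{0,1\}.
\end{equation}
By the Borel--Cantelli lemma, for each $\ga$ it holds for almost every
$\omega$.

\begin{thm}\label{thm:pp}
Let $u$, $p$ and $\ga$ satisfy \eqref{eq:dio}. Then for almost every $c>0$,
with $d=cp^\ga$, the operator $L_F$ has an orthonormal basis of eigenvectors,
and its eigenvalues are dense in $[1,\infty)$.
\end{thm}

We prepare for the proof with two lemmas.

\subsection{Elimination of resonances}

Keep $\tau_0$, $\be$ and $\de$ as in Lemma \ref{lem:K}, fix $x_0>0$, and put
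$\zeta(x)=1/(x+\be)$. Define three nested intervals by
\begin{gather*}
Z_0=\zeta\bigl([x_0u^{-1/4},x_0u^{1/4}]\bigr),\qquad
Z_1=\zeta\bigl([x_0u^{-1/2},x_0u^{1/2}]\bigr),\\
Z_2=\zeta\bigl([x_0u^{-1},x_0u)\bigr).
\end{gather*}
Constants $C$ may depend on all these data, but not on $j$ or $\tau$. Let
$g_j(\tau)$ be the restriction of $G'(\tau)$ to the $j$-th row. By Lemma
\ref{lem:osc}, for $\tau\in[0,\tau_0]$ it has exactly one eigenvalue
$z_j=\zeta(x_j)$ in $Z_2$, and $z_j$ does not depend on $\tau$. Let
$\Pi_j(\tau)$ be the corresponding projection of rank one.

\begin{lemma}\label{lem:row}
There is a convex open set $\cO$ with
$[0,\tau_0]\subset\cO\subset\{|\tau|<2\tau_0\}$ to which all $\Pi_j$ extend
as uniformly bounded holomorphic functions. For $\tau\in\cO$ and $z\in Z_1$
we have
\[
\|(g_j(\tau)+\Pi_j(\tau)-z)^{-1}\|\leq C,\qquad
\|(g_j(\tau)-z)^{-1}\|\leq\frac{C}{|z_j-z|}\quad(z\neq z_j).
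\]
\end{lemma}

\begin{proof}
After a shift in $m$, the operator $g_j(\tau)$ becomes
$g=(h(a,\tau)+\be)^{-1}$ with $a^2=x_j$. Let $a^2$ vary over the compact
interval $[x_0/u,x_0u]$. Since $h(a,\tau)=a^2h(1,\tau/a)$, the operator $g$
is norm continuous in $(a,\tau)$. For $\tau\in[0,\tau_0]$ it is self-adjoint,
and by Lemma \ref{lem:osc} the set $\si(g)\setminus\{\zeta(a^2)\}$ has
distance at least $2r$ from $Z_1\cup\{\zeta(a^2)\}$, with $r>0$ independent
of $a$ and $\tau$.

By compactness, the resolvent of $g$ stays uniformly bounded on the circle
$|z-\zeta(a^2)|=r$ for $\tau$ in a convex neighbourhood $\cO$ of
$[0,\tau_0]$. The Riesz projection $\Pi$ of this circle is bounded,
holomorphic in $\tau$ and of rank one. The eigenvalue
$\operatorname{tr}(g\Pi)$ is holomorphic and equals $\zeta(a^2)$ on
$[0,\tau_0]$, hence on $\cO$. As $Z_2\subset(0,1/4)$, the first estimate is
clear for $\tau\in[0,\tau_0]$, and it persists after shrinking $\cO$. The
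second follows from
\[
(g-z)^{-1}=(g+\Pi-z)^{-1}(1-\Pi)+(\zeta(a^2)-z)^{-1}\Pi.\qedhere
\]
\end{proof}

Put $P_N(\tau)=\bigoplus_{|i|\geq N}\Pi_i(\tau)$. Adding $P_N$ to $G'$ moves
the eigenvalues $z_i$ with $|i|\geq N$ out of $Z_2$. The next lemma says that
$z_j$ is not too close to the spectrum which is left after the same operation
is applied to $G$.

\begin{lemma}\label{lem:nonres}
Assume \eqref{eq:dio}. For almost every $\tau\in[0,\tau_0]$ the estimate
\[
\bigl\|\bigl(G(\tau)+P_{|j|}(\tau)-z_j\bigr)^{-1}\bigr\|\leq e^{\de|j|/4}
\]
holds for all but finitely many $j$ with $z_j\in Z_1$.
\end{lemma}

\begin{proof}
Throughout, $z_j\in Z_1$ and $|j|$ is large. The quotient $x_i/x_j$ has the
form $u^{2m}p^{2(i-j+\ep\ga)}$ with $\ep\in\{0,\pm1\}$. So \eqref{eq:dio}
gives $|z_i-z_j|\geq C^{-1}|j|^{-\kappa}$ for $|i|<|j|$. By Lemma
\ref{lem:row}, the operator
\[
R_j(\tau)=\bigl(G'(\tau)+P_{|j|}(\tau)-z_j\bigr)^{-1}
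\]
is holomorphic on $\cO$ with norm at most $C|j|^\kappa$. Now
\begin{equation}\label{eq:factor}
G+P_{|j|}-z_j=(1+KR_j)R_j^{-1},
\end{equation}
and we consider the holomorphic function
$f_j(\tau)=\det(1+K(\tau)R_j(\tau))$. By Lemma \ref{lem:K},
\begin{equation}\label{eq:upper}
|f_j|\leq\prod_n\bigl(1+s_n(KR_j)\bigr)
\leq\prod_n\bigl(1+C|j|^\kappa e^{-\de\sqrt n}\bigr)\leq e^{\ell_j}
\quad\text{on }\cO,
\end{equation}
where $\ell_j=C\log^3|j|$.

At $\tau=0$ all operators are diagonal, and $f_j(0)$ is the product of the
diagonal entries of $1+K(0)R_j(0)$ over $y\in\Omega$. By \eqref{eq:Omega},
only finitely many $y\in\Omega$ have $\zeta(a_y'^{\,2})\in Z_2$. At all other
$y\in\Omega$ the entries of $R_j(0)$ are bounded uniformly in $j$. Since
$K(0)$ is trace-class, there is a finite set $\Omega_0\subset\Omega$,
independent of $j$, such that the product over $\Omega\setminus\Omega_0$ has
modulus at least $1/2$. For $y\in\Omega_0$ and $|j|$ large the factor is
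\[
\frac{\zeta(a_y^2)-z_j}{\zeta(a_y'^{\,2})-z_j},
\]
which has modulus at least $C^{-1}|j|^{-\kappa}$ by \eqref{eq:dio}.
Increasing the constant in $\ell_j$, we obtain
\begin{equation}\label{eq:lower}
|f_j(0)|\geq e^{-\ell_j}.
\end{equation}

Next, every non-negative superharmonic function $\Phi$ on $\cO$ satisfies
\begin{equation}\label{eq:super}
\|\Phi\|_{L^2(0,\tau_0)}\leq C\Phi(0).
\end{equation}
By the Riesz decomposition and Minkowski's inequality it suffices to check
this for harmonic functions and for Green functions of $\cO$. For harmonic
functions, and for Green functions with pole outside a fixed compact
neighbourhood of $[0,\tau_0]$, it follows from Harnack's inequality. For
poles inside this neighbourhood the left-hand side is bounded above, and
$\Phi(0)$ is bounded away from zero.

Apply \eqref{eq:super} to $\Phi=\ell_j-\log|f_j|$. By \eqref{eq:upper} and
\eqref{eq:lower} we get $\|\log|f_j|\|_{L^2(0,\tau_0)}\leq C\ell_j$. So the
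set of $\tau\in[0,\tau_0]$ with $|f_j(\tau)|<e^{-\de|j|/8}$ has measure at
most $C\ell_j^2/j^2$. This is summable, and almost every $\tau$ belongs to
only finitely many of these sets. Finally, for trace-class $X$ with
$\det(1+X)\neq0$ one has
\[
\|(1+X)^{-1}\|\leq|\det(1+X)|^{-1}\prod_n\bigl(1+s_n(X)\bigr),
\]
see \cite[Thm.~V.5.1]{GK}. Hence the inverse of \eqref{eq:factor} has norm at
most $C|j|^\kappa e^{\ell_j}e^{\de|j|/8}$, which is less than $e^{\de|j|/4}$
for $|j|$ large.
\end{proof}

\subsection{Completeness of the eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
Fix $\tau\in(0,\tau_0]$ as in Lemma \ref{lem:nonres} and drop it from the
notation. Then $G$, $G'$ and $K$ are self-adjoint, and the $\Pi_j$ are
orthogonal projections. Let $E$ be the spectral measure of $G$. Put
\[
I_j=\{z\in\R:|z-z_j|\leq e^{-\de|j|/2}\},
\]
and let $\mathcal N$ be the set of points of $Z_0$ that lie in infinitely
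many $I_j$.

We first show that $E(\mathcal N)=0$. Let $|j|$ be large and suppose that
$I_j$ meets $Z_0$, so that $z_j\in Z_1$. The projection $P=P_{|j|}$ commutes
with $G'$ and satisfies $P=X_{|j|}P$. Hence
$\|[G,P]\|=\|[K,P]\|\leq Ce^{-\de|j|}$ by Lemma \ref{lem:K}. For a unit
vector $\phi\in\Ran E(I_j)$, the vector
\[
(G+P-z_j)(1-P)\phi=(1-P)(G-z_j)\phi-[G,P]\phi
\]
therefore has norm at most $Ce^{-\de|j|/2}$. By Lemma \ref{lem:nonres},
\[
\|(1-P)E(I_j)\|\leq Ce^{-\de|j|/4}.
\]
Since $Pe_{m,i}=0$ for $|j|>|i|$, we get
$\|E(I_j)e_{m,i}\|\leq Ce^{-\de|j|/4}$ for these $j$. The Borel--Cantelli
lemma, applied to the measure $\|E(\,\cdot\,)e_{m,i}\|^2$, gives
$E(\mathcal N)e_{m,i}=0$ for all $m$ and $i$.

The set $Z_0\setminus\mathcal N$ is covered by the countably many points
$z_j$ and the compact sets
\[
\Sigma_n=\{z\in Z_0:|z-z_j|\geq n^{-1}e^{-\de|j|/2}\text{ for all }j\},
\qquad n\geq1.
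\]
We claim that $F=E(\Sigma_n)$ has finite rank. From $\Pi_jG'=z_j\Pi_j$ we get
$\Pi_j(G-z_j)F=\Pi_jKF$. On $\Ran F$ the operator $G-z_j$ has an inverse of
norm at most $ne^{\de|j|/2}$, and $\|\Pi_jK\|\leq\|KX_{|j|}\|$. So
\[
\|\Pi_jF\|\leq Cne^{-\de|j|/2},
\]
and $P_0F=\sum_j\Pi_jF$ is compact. Let $\chi$ be a continuous function which
equals $1$ on $Z_0$ and vanishes outside $Z_1$. Then $(1-P_0)\chi(G')=0$, so
that
\[
(1-P_0)F=(1-P_0)\bigl(\chi(G)-\chi(G')\bigr)F.
\]
This is compact because $G-G'$ is. Thus $F$ is a compact projection, as
claimed.

It follows that $G$ has pure point spectrum in $Z_0$. Letting $x_0$ run
through the positive rationals and $\tau_0$ through the positive integers, we
see that $H(\tau)$ has pure point spectrum in $(0,\infty)$ for almost every
$\tau>0$. So $L_F=1+c^2H(1/c)$ has pure point spectrum in $(1,\infty)$ for
almost every $c$. By Theorem \ref{thm:ess} its spectrum in $(-\infty,1]$ is
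countable, and the eigenvectors are complete. Since $\omega$ is irrational,
the same theorem shows that the eigenvalues are dense in $[1,\infty)$.
\end{proof}

\begin{remark}
The proof that $E(\Sigma_n)$ has finite rank uses neither \eqref{eq:dio} nor
the choice of $\tau$, and $\mathcal N$ has Hausdorff dimension zero. So for
\emph{all} parameters with $v\neq u$, the continuous part of the spectral
measure of $L_F$ is carried by a set of Hausdorff dimension zero. We do not
know whether this part can be non-zero for the exceptional parameters left
out by Theorems \ref{thm:ess}(ii), \ref{thm:pp} and \ref{thm:explicit}.
\end{remark}

\section{Special cases and further results}\label{sec:special}

\subsection*{The translation invariant case}

For $v=u$ the operator $L$ commutes with $T_1T_2^{-1}$. By Theorem
\ref{thm:ess} this is the only case in which absolutely continuous spectrum
can occur, and it does occur.

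\begin{prop}
Let $v=u$. Then $L$ is essentially self-adjoint, and its spectrum consists of
the eigenvalues $1-u^{-2n}$, $n\geq0$, of infinite multiplicity, the point
$1$, and the bands
\[
1+u^{2l}\bigl[(c-d)^2,(c+d)^2\bigr],\qquad l\in\Z.
\]
The spectrum in $[1,\infty)$ is purely absolutely continuous. It fills
$[1,\infty)$ if and only if $c+d\geq u|c-d|$.
\end{prop}

\begin{proof}
Now $D^+D$ is a direct sum over the lines $m=\text{const}$ of bounded
operators. So it is essentially self-adjoint, and so is $L$, as in the proof
of Proposition \ref{prop:def}. After a Fourier transform in $k$ we have
$(cD\psi)_m=u^m(c+de^{i\theta})\psi_{m+1}$. The phase of $c+de^{i\theta}$ is
removed by a diagonal unitary operator, and the closure of $L-1$ becomes
\[
\int^\oplus_{[0,2\pi)} h\bigl(u^{-1}|c+de^{i\theta}|,1\bigr)\,d\theta.
\]
By Lemma \ref{lem:osc} this is the direct sum of the operators of
multiplication by $-u^{-2n}$ and by $u^{2l}(c^2+d^2+2cd\cos\theta)$ on
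$L^2(0,2\pi)$. All statements follow.
\end{proof}

\subsection*{Explicit eigenfunctions}

The case $\ga=0$ corresponds to $d/c\in(v/u)^\Z$ before the normalization
\eqref{eq:normal}. It is the counterpart of the spectral condition in
\cite{Wo}. Here no Diophantine condition and no exceptional set are needed.

\begin{thm}\label{thm:explicit}
Let $p<1$ and $c=d$. With $m=n_1+n_2$, the functions
\[
\Psi_{j,x}(n_1,n_2)=\psi_m(x;p^j/u,1/c)\,
w_{|m|}\bigl(n_2-j-\max\{m,0\}\bigr),
\]
where $j\in\Z$ and $x\in p^{2j}u^{2\Z}\cup\{-c^{-2}u^{-2n}:n\geq0\}$, form an
orthogonal basis of $\ell^2(\Z^2)$, and
$L_F\Psi_{j,x}=(1+c^2x)\Psi_{j,x}$. If $\omega$ is irrational, the
eigenvalues in $(1,\infty)$ are simple and dense.
\end{thm}

\begin{proof}
For $\ga=0$ we have $U_n=\de_{n,0}$ and $a'_{m,j}=a_{m,j}$. So
$H(\tau)=H'(\tau)$ by Lemma \ref{lem:polar}. Now combine Proposition
\ref{prop:def}, \eqref{eq:basis}, \eqref{eq:Hprime} and Lemma \ref{lem:osc}.
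\end{proof}

\subsection*{Singular continuous spectrum}

Theorem \ref{thm:ess} holds for all self-adjoint extensions, but completeness
of the eigenfunctions depends on the extension.

\begin{prop}
Let $p<1$ and $c=d$, and let $\omega$ be irrational. Then $L$ has
self-adjoint extensions with singular continuous spectrum $[1,\infty)$.
\end{prop}

\begin{proof}
Let $g$ span $\Ran(L+1)^\perp$, put $B=(L_F+1)^{-1}$, and let
$B_\alpha=B+\alpha\langle\,\cdot\,,g\rangle g$ for $\alpha\in\R$. Since
$B_\alpha(L+1)=1$ on $\F$, the operator $B_\alpha$ has dense range, and
$L_\alpha=B_\alpha^{-1}-1$ is a self-adjoint extension of $L$.

Suppose that $\Psi_{j,x}\perp g$. Then $B\Psi_{j,x}$, and hence $\Psi_{j,x}$,
lies in the domain of the closure of $L$, which is also that of the closure
of $D^+D$. By \eqref{eq:DD}, the component $\psi_0(x;p^j/u,1/c)\,w_0^j$ on
the line $m=0$ lies in the domain of the closure of $J_0$. This domain is
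translation invariant. If it contained one $w^j_0$, it would contain all of
them. By \eqref{eq:ladder1} these form a basis of eigenvectors of
$J_0=A_1^+A_1$, so $J_0$ would be essentially self-adjoint, which it is not.
We conclude that $\psi_0(x;p^j/u,1/c)=0$.

By \eqref{eq:psi}, however, $\psi_0(x;p^j/u,1/c)\to1$ as $j\to\infty$,
locally uniformly for $x>0$. So the eigenvalues of $L_F$ whose eigenvectors
are not orthogonal to $g$ are dense in $[1,\infty)$. Hence the spectrum of
$B$ on the cyclic subspace of $g$ contains $[0,1/2]$.

For a bounded self-adjoint operator $B$ with cyclic vector $g$, the $\alpha$
for which $B_\alpha$ has no eigenvalue in $\si(B)$ form a dense $G_\de$ set.
This is due to Gordon \cite{Go} and del Rio, Makarov and Simon \cite{DMS}.
For such $\alpha$ the restriction of $B_\alpha$ to the cyclic subspace has no
eigenvalues in $[0,1/2]$, while its essential spectrum contains this
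interval. By Theorem \ref{thm:ess}, $L_\alpha$ has no absolutely continuous
spectrum, and its spectrum below $1$ is countable. So its singular continuous
spectrum is $[1,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} H.~Behncke and H.~Focke, \emph{Stability of deficiency indices},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{78} (1977), 119--127.

\bibitem{Bo} J.~Bourgain, \emph{Green's Function Estimates for Lattice
Schr\"odinger Operators and Applications}, Ann. of Math. Stud. 158, Princeton
Univ. Press, 2005.

\bibitem{CKK} N.~Ciccoli, E.~Koelink and T.~H.~Koornwinder,
\emph{$q$-Laguerre polynomials and big $q$-Bessel functions and their
orthogonality relations}, Methods Appl. Anal. \textbf{6} (1999), 109--127.

\bibitem{DMS} R.~del Rio, N.~Makarov and B.~Simon, \emph{Operators with
singular continuous spectrum II. Rank one operators}, Comm. Math. Phys.
\textbf{165} (1994), 59--67.

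\bibitem{DN} I.~A.~Dynnikov and S.~P.~Novikov, \emph{Geometry of the triangle
equation on two-manifolds}, Mosc. Math. J. \textbf{3} (2003), 419--438.

\bibitem{DS} I.~A.~Dynnikov and S.~V.~Smirnov, \emph{Exactly solvable
periodic Darboux $q$-chains}, Russian Math. Surveys \textbf{57} (2002),
arXiv:math-ph/0207022.

\bibitem{GR} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series},
2nd ed., Cambridge Univ. Press, 2004.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Kre\u{\i}n, \emph{Introduction to the
Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{Go} A.~Ya.~Gordon, \emph{Pure point spectrum under $1$-parameter
perturbations and instability of Anderson localization}, Comm. Math. Phys.
\textbf{164} (1994), 489--505.

\bibitem{GS} H.~Grosse and S.~Schraml, \emph{The eigenfunctions of the
$q$-harmonic oscillator on the quantum line}, arXiv:math/0410389.

\bibitem{Ho} J.~S.~Howland, \emph{Perturbation theory of dense point
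spectra}, J. Funct. Anal. \textbf{74} (1987), 52--80.

\bibitem{KS} T.~H.~Koornwinder and R.~F.~Swarttouw, \emph{On $q$-analogues of
the Fourier and Hankel transforms}, Trans. Amer. Math. Soc. \textbf{333}
(1992), 445--461.

\bibitem{No} S.~P.~Novikov, \emph{Algebraic properties of two-dimensional
difference operators}, Russian Math. Surveys \textbf{52} (1997), 226--227.

\bibitem{ND} S.~P.~Novikov and I.~A.~Dynnikov, \emph{Discrete spectral
symmetries of low-dimensional differential operators and difference operators
on regular lattices and two-dimensional manifolds}, Russian Math. Surveys
\textbf{52} (1997), 1057--1116.

\bibitem{NT} S.~P.~Novikov and I.~A.~Taimanov, \emph{Difference analogs of
the harmonic oscillator}, Appendix II to S.~P.~Novikov and A.~P.~Veselov,
\emph{Exactly solvable two-dimensional Schr\"odinger operators and Laplace
transformations}, Amer. Math. Soc. Transl. Ser. 2 \textbf{179} (1997),
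109--132.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical
Physics}, Vols. III and IV, Academic Press, 1979 and 1978.

\bibitem{SVZ} V.~Spiridonov, L.~Vinet and A.~Zhedanov, \emph{Difference
Schr\"odinger operators with linear and exponential discrete spectra}, Lett.
Math. Phys. \textbf{29} (1993), 63--73.

\bibitem{Te} G.~Teschl, \emph{Jacobi Operators and Completely Integrable
Nonlinear Lattices}, Amer. Math. Soc., 2000.

\bibitem{TW} L.~E.~Thomas and C.~E.~Wayne, \emph{On the stability of dense
point spectrum for self-adjoint operators}, J. Math. Phys. \textbf{27}
(1986), 71--75.

\bibitem{Wo} S.~L.~Woronowicz, \emph{Operator equalities related to the
quantum $E(2)$ group}, Comm. Math. Phys. \textbf{144} (1992), 417--428.

\end{thebibliography}

\end{document}
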